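\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bl}{\mathbf{l}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Spheres and torsion in the HOMFLY-PT skein of reducible 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the HOMFLY-PT skein module of $S^1\times S^2$, including its torsion, over the ring of Laurent polynomials in $a$ and $s$ with the quantum integers inverted. It is the sum of a free module of rank one and one cyclic torsion module for each box of the infinite Young diagram. Over the same ring, we prove an exact connected sum formula for arbitrary $3$-manifolds. For connected sums of two or more copies of $S^1\times S^2$, the torsion is not a direct summand and the torsion-free quotient is not finitely generated. Over any ground ring, we find the exact condition under which the empty link generates the skein of $S^1\times S^2$, sharpening a theorem of Gilmer and Zhong.
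\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the effect of an essential $2$-sphere on the HOMFLY-PT skein module of a $3$-manifold. Section \ref{ssec:background} reviews earlier work, and Section \ref{ssec:results} contains the statements.

\subsection{Background and motivation}\label{ssec:background}
Skein modules were introduced by Przytycki \cite{prz91} and Turaev \cite{tur88}. A non-separating sphere is a basic source of torsion in them, and the first manifold to consider is $S^1\times S^2$. For the Kauffman bracket, Hoste and Przytycki \cite{hp95} showed that its skein module is
\begin{equation}\label{eq:HP}
\Z[A^{\pm1}]\oplus\bigoplus_{i\geq1}\Z[A^{\pm1}]/(1-A^{2i+4}).
\end{equation}
Connected sums are more delicate. The Kauffman bracket skein module is multiplicative after localization \cite{prz00}, but not before, see \cite{mro11,bp22}.

The HOMFLY-PT skein module has two variables $a$ and $s$. Gilmer and Zhong \cite{gz01a} proved that the skein of $S^1\times S^2$ is free on the empty link once all elements $s^{2n}-1$ ($n\neq0$), $s^{2m}-a^2$ and $s^{2m}-a^4$ are inverted. In \cite{gz01b} they proved that, over a localized ring, the skein of a connected sum is the tensor product of the skeins of the summands. Diamantis \cite{dia25} has studied $S^1\times S^2$ by means of braids. To our knowledge, the structure of the torsion has remained undetermined, so that there is no counterpart of \eqref{eq:HP}. Note also that inverting $s^{2m}-a^2$ excludes the specializations $a=s^N$, which belong to the groups $U(N)$.

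\subsection{Main results}\label{ssec:results}
We leave the variable $a$ unlocalized and work over
\begin{equation*}
\Lambda:=\Z\big[a^{\pm1},s^{\pm1},(s^n-s^{-n})^{-1}:n\geq1\big].
\end{equation*}
The skein module of $M$ over $\Lambda$ is denoted by $\Sk(M)$, and the empty link by $1$. For $j\in\Z$ put
\begin{equation*}
\pi_j:=as^j-a^{-1}s^{-j},\qquad \Lambda_j:=\Lambda[\pi_i^{-1}:i\neq j],\qquad \Lambda_\infty:=\Lambda[\pi_i^{-1}:i\in\Z].
\end{equation*}
A \emph{box} is a pair $\square=(p,q)$ of positive integers, and its \emph{content} is $c(\square)=q-p$. Partitions are identified with their sets of boxes. Let $Y_g$ be the connected sum of $g$ copies of $S^1\times S^2$.

\begin{thm}\label{thm:Yg}
$\quad$
\begin{itemize}
\item[$\mathrm{(a)}$] \emph{(one summand)} There are elements $t_\square$, one for each box, such that
\begin{equation*}
\Sk(S^1\times S^2)=\Lambda\cdot1\oplus\bigoplus_\square\Lambda\cdot t_\square,\qquad \Lambda\cdot1\cong\Lambda,\qquad\Lambda\cdot t_\square\cong\Lambda/(\pi_{c(\square)}).
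\end{equation*}
\item[$\mathrm{(b)}$] \emph{(orthogonality)} They can be chosen so that, for all partitions $\lambda$ and $\mu$,
\begin{equation*}
W_\lambda\overline W_\mu=\delta_{\lambda,\mu}\Big(1+\sum_{\square\in\lambda}t_\square\Big)\in\Sk(S^1\times S^2).
\end{equation*}
\item[$\mathrm{(c)}$] \emph{(several summands)} For $g\geq2$ there is an exact sequence
\begin{equation*}
0\longrightarrow\bigoplus_\square\Lambda/(\pi_{c(\square)})\longrightarrow\Sk(Y_g)\longrightarrow\Lambda_\infty\longrightarrow0,
\end{equation*}
and it does not split.
\end{itemize}
\end{thm}

\begin{rmk}
Here $W_\lambda$ is the circle $S^1\times\{\mathrm{pt}\}$ colored by $\lambda$, and $\overline W_\mu$ is a parallel circle with the opposite orientation colored by $\mu$. The products $W_\lambda\overline W_\mu$ form a basis of the skein of the solid torus, so (b) evaluates every link in $S^1\times S^2$. For instance, put $a=s^N$ with $N\geq1$, send $t_{(N+1,1)}$ to $-1$, and send all other $t_\square$ to $0$. Then (b) becomes the orthogonality relation for the characters of $U(N)$.
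\end{rmk}

Part (c) comes from a formula for arbitrary connected sums. The elements $\pi_j$ are pairwise comaximal, so the rings $\Lambda_j$ account for all localizations of $\Lambda$ at maximal ideals. Fix $j$ and write $\pi=\pi_j$. For $m\geq0$, let $\lambda_m$ be the smallest partition with $m$ boxes of content $j$; it is a rectangle. Given a connected $3$-manifold $M$, remove a ball, and let $\Sk_m(M)$ be the skein over $\Lambda_j$ in which two oppositely oriented strands colored by $\lambda_m$ end on the new boundary sphere. Thus $\Sk_0(M)=\Sk(M)\otimes\Lambda_j$. We will construct natural maps
\begin{equation*}
\phi:\Sk_m(M)\to\Sk_{m-1}(M),\qquad\psi:\Sk_{m-1}(M)\to\Sk_m(M),\qquad\phi\psi=\pi,\quad\psi\phi=\pi.
\end{equation*}

\begin{thm}\label{thm:sum} \textnormal{(connected sum formula)}
Let $M=M_1\#\cdots\#M_r\#Y_g$, where $r\geq1$, $g\geq0$, and the $M_i$ are compact, connected and oriented. Then $\Sk(M)\otimes\Lambda_j$ is the quotient of
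\begin{equation*}
\bigoplus_{m\geq0}\Sk_m(M_1)\otimes\cdots\otimes\Sk_m(M_r)
\end{equation*}
by the relations
\begin{equation}\label{eq:sum}
x_1\otimes\cdots\otimes\phi x_i\otimes\cdots\otimes x_r=\pi^g\;\psi x_1\otimes\cdots\otimes x_i\otimes\cdots\otimes\psi x_r,
\end{equation}
where $m\geq1$, $1\leq i\leq r$, $x_i\in\Sk_m(M_i)$, and $x_k\in\Sk_{m-1}(M_k)$ for $k\neq i$. On the right, $\psi$ is applied to every factor except the $i$-th.
\end{thm}

The summand $m=0$ is the tensor product of Gilmer and Zhong. Theorems \ref{thm:Yg} and \ref{thm:sum} require the quantum integers to be invertible, and we do not determine the structure of these modules when $s$ is a root of unity. The next result has no such restriction.

\begin{thm}\label{thm:rings} \textnormal{(arbitrary ground rings)}
Let $R$ be a commutative ring in which $a$, $s$ and $s-s^{-1}$ are units. The empty link generates $\Sk(S^1\times S^2;R)$ if and only if every $\pi_j$ is a unit of $R$. In that case
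\begin{equation*}
\Sk(M_1\#M_2;R)\cong\Sk(M_1;R)\otimes_R\Sk(M_2;R),\qquad\Sk(M\#(S^1\times S^2);R)\cong\Sk(M;R)
\end{equation*}
for all compact connected oriented $M_1$, $M_2$ and $M$.
\end{thm}

The proofs rest on two relations in $S^2\times[0,1]$. One comes from sliding a closed meridian over the sphere, and the other is its relative version for an open strand. From them we obtain a complete description of the skein category of the sphere over $\Lambda_j$ (Theorem \ref{thm:sphere}).

\begin{rmk}
Sliding over the sphere and diagonalizing by Hecke algebra idempotents is the method of \cite{gz01a,gz01b}; the new point is to control what happens where the eigenvalues vanish. Chains of rectangles also govern the tensor ideals of Deligne's category $\mathrm{Rep}(GL_\delta)$, by work of Comes \cite{com14} and Coulembier \cite{cou18}. The modules $\Sk_m(M)$ and the proof of Proposition \ref{prop:holes} are close in spirit to the admissible skein modules of Costantino, Geer and Patureau-Mirand \cite{cgp23}. We do not use the results of these last three papers.
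\end{rmk}

\subsection{Overview}
Section \ref{sec:skein} collects the background on tangles, Hecke algebras and gluing. Section \ref{sec:sphere} determines the skein category of the sphere and the skein of $S^3$ with several holes. Theorems \ref{thm:sum}, \ref{thm:Yg} and \ref{thm:rings} are proved in Sections \ref{sec:sums}, \ref{sec:Yg} and \ref{sec:rings}, respectively.

\section{The HOMFLY-PT skein}\label{sec:skein}

In this section, we fix conventions and state the known results that we need.

Let $R$ be a ring as in Theorem \ref{thm:rings}, and put $z:=s-s^{-1}$ and $[n]:=(s^n-s^{-n})/z$. The module $\Sk(M;R)$ is spanned by the isotopy classes of framed oriented links in $M$, subject to three local relations: $L_+-L_-=zL_0$, a positive curl equals a factor $a$, and a trivial component equals a factor $\bigcirc:=(a-a^{-1})/z$. Tangles with prescribed endpoints on $\partial M$ are treated in the same way. Skein modules commute with base change, and they do not change when an open ball is removed.

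\subsection{Tangles in a cylinder}
Let $\T$ be the category whose objects are words in $\up$ and $\dn$, viewed as marked points in a disk $D$, and whose morphisms are the skeins of $D\times[0,1]$. We adjoin the images of idempotents as further objects. Juxtaposition $\otimes$ and the half turn $A\mapsto A^*$ make $\T$ a ribbon category. We write $\eta_A:\emptyset\to A\otimes A^*$ and $\epsilon_A:A\otimes A^*\to\emptyset$ for the nested cups and caps. The skein of a ball with boundary points $A$ is $\V(A):=\T(\emptyset,A)$, and $f\mapsto(f\otimes1)\eta_B$ is an isomorphism
\begin{equation}\label{eq:bend}
\T(B,A)\cong\V(A\otimes B^*).
\end{equation}

Call a tangle from $\up^p\dn^p$ to $\up^{q}\dn^{q}$ \emph{standard} if it is a composition of four layers: a braid on $\up^p$ next to a braid on $\dn^p$, nested caps in the middle, nested cups in the middle, and a braid on $\up^{q}$ next to a braid on $\dn^{q}$.

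\begin{lem}\label{lem:standard}
A morphism $\up^p\dn^p\to\up^{q}\dn^{q}$ of $\T$ that factors through a word of length $n$ is a linear combination of standard tangles with at most $n$ through strands.
\end{lem}

\begin{proof}
Take a diagram which meets some horizontal level in $n$ points. The usual reduction to descending diagrams only switches and smooths crossings. The resulting diagrams still meet that level in $n$ points, so they have at most $n$ through strands. Up to a scalar, a descending tangle depends only on how it pairs its endpoints. Every pairing is realized by the projection of a standard tangle, whose crossings may be chosen to be descending.
\end{proof}

\subsection{The Hecke algebra}\label{ssec:hecke}
The endomorphism algebra of $\up^n$ is the Hecke algebra $H_n$, which is free of rank $n!$ \cite{mt90}. Let $L_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}\in H_n$ be the braid in which strand $i$ goes around all earlier strands.

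In this subsection and the next, $R$ is a localization of $\Lambda$. Then $H_n$ is a product of matrix algebras over $R$, indexed by the partitions of $n$, and the following facts hold \cite{am98,bla00,luk05}.
\begin{itemize}
\item[(H1)] The unit of $H_n$ is a sum of orthogonal idempotents $E_t$ indexed by the standard tableaux. We have $L_iE_t=E_tL_i=s^{2c}E_t$, where $c$ is the content of the box containing $i$.
\item[(H2)] Up to isomorphism, the image of $E_t$ is an object $V_\lambda$ depending only on the shape $\lambda$ of $t$. The module $\T(V_\lambda,V_\mu)$ is free on the identity if $\lambda=\mu$, and is zero otherwise. The module $\T(V_\lambda,V_\mu\otimes V_\nu)$ and its dual $\T(V_\mu\otimes V_\nu,V_\lambda)$ are projective, and their rank is the Littlewood--Richardson number $c^\lambda_{\mu\nu}$.
\item[(H3)] With $h(\square)$ denoting the hook length, the unknot colored by $\lambda$ equals
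\begin{equation*}
\langle\lambda\rangle=\prod_{\square\in\lambda}\frac{\pi_{c(\square)}}{s^{h(\square)}-s^{-h(\square)}}.
\end{equation*}
\end{itemize}
The element $W_\lambda\overline W_\mu$ is the closure of the identity of $V_\lambda\otimes V_\mu^*$. We put
\begin{equation*}
X_\lambda:=V_\lambda\otimes V_\lambda^*,\qquad\eta_\lambda:=\eta_{V_\lambda}.
\end{equation*}
By \eqref{eq:bend}, $\V(X_\lambda)$ is free on $\eta_\lambda$, and $\V(V_\lambda\otimes V_\mu^*)=0$ for $\lambda\neq\mu$.

\subsection{Cups and caps}
Let $k=|\lambda|-|\mu|\geq0$. Morphisms $\iota:V_\lambda\to V_\mu\otimes\up^k$ and $\kappa:V_\mu\otimes\up^k\to V_\lambda$ define a \emph{cup} and a \emph{cap},
\begin{equation*}
(\kappa\otimes\iota^*)(1\otimes\eta_{\up^k}\otimes1):X_\mu\to X_\lambda,\qquad(1\otimes\epsilon_{\up^k}\otimes1)(\iota\otimes\kappa^*):X_\lambda\to X_\mu.
\end{equation*}
We call them \emph{normalized} if $\kappa\iota=\id$. By the branching rule, normalized cups and caps exist whenever $\mu\subseteq\lambda$. A composition of normalized cups is a normalized cup, and likewise for caps.

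\begin{lem}\label{lem:cups}
Let $\mu\subseteq\lambda$.
\begin{itemize}
\item[$\mathrm{(a)}$] A normalized cup sends $\eta_\mu$ to $\eta_\lambda$. A normalized cap sends $\eta_\lambda$ to a unit multiple of $\big(\prod_{\square\in\lambda\setminus\mu}\pi_{c(\square)}\big)\eta_\mu$.
\item[$\mathrm{(b)}$] If $\lambda$ is a rectangle, then every cup $X_\mu\to X_\lambda$ is a multiple of any given normalized one. The same holds for caps.
\end{itemize}
\end{lem}

\begin{proof}
Under \eqref{eq:bend}, the cup sends the identity of $V_\mu$ to $\kappa\iota$. The cap sends the identity of $V_\lambda$ to the partial closure of $\iota\kappa$ over the last $k$ strands. This is a scalar, and closing the remaining strands shows that the scalar is $\langle\lambda\rangle/\langle\mu\rangle$. Now (a) follows from (H3).

An element of $H_k$ can be slid along the $k$ nested arcs. Hence the cup and the cap depend linearly on the class of $\kappa\otimes\iota$ in
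\begin{equation*}
\T(V_\mu\otimes\up^k,V_\lambda)\otimes_{H_k}\T(V_\lambda,V_\mu\otimes\up^k).
\end{equation*}
By (H2), this module is projective of rank $\sum_\nu(c^\lambda_{\mu\nu})^2$. If $\lambda$ is a rectangle, then $c^\lambda_{\mu\nu}$ is $1$ when $\nu$ is the rotated complement of $\mu$ in $\lambda$, and $0$ otherwise. So the rank is one, and the surjection $\kappa\otimes\iota\mapsto\kappa\iota$ onto $R$ is an isomorphism. This proves (b).
\end{proof}

\subsection{Cutting along a sphere}
Let $R$ be arbitrary again. Embed $D$ in $S^2$, and let $\B$ be the category with the same objects as $\T$ whose morphisms are the skeins of $S^2\times[0,1]$. The functor $\T\to\B$ is full, since a generic tangle misses a vertical segment.

Suppose that a boundary sphere of a $3$-manifold $N$ is parametrized as incoming or outgoing and is labeled by an object $A$. We write $\Sk(N;A)$ for the skein with these boundary points. Morphisms of $\B$ act by attaching a collar. We write this action as $x\circ f$ for an incoming sphere and as $f\circ x$ for an outgoing one. In particular, $\V=\B(\emptyset,\cdot)$ is a functor on $\B$.

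We say that a set $\mathcal G$ of objects \emph{generates} $\B$ if the identity of every word is a sum of morphisms that factor through members of $\mathcal G$.

\begin{lem}\label{lem:gluing}
Let $M$ be obtained from a possibly disconnected manifold $N$ by identifying an incoming sphere with an outgoing one, and let $\mathcal G$ generate $\B$. Then
\begin{equation*}
\Sk(M;R)\cong\Big(\bigoplus_{A\in\mathcal G}\Sk(N;A,A)\Big)\Big/(x\circ f-f\circ x),
\end{equation*}
where $x$ has incoming label $A\in\mathcal G$ and outgoing label $A'\in\mathcal G$, and $f\in\B(A',A)$. The same holds in the presence of further labeled spheres.
\end{lem}

\begin{proof}
When $\mathcal G$ consists of all objects, this is Walker's gluing theorem \cite{wal06}, see also \cite{gjs23}. In general, write $\id_A=\sum_ig_ih_i$ for each object $A$, with $g_i:A_i\to A$ and $A_i\in\mathcal G$. Send $x\in\Sk(N;A,A)$ to $\sum_ih_ixg_i$. If $\id_{A'}=\sum_kg'_kh'_k$, then the images of $f\circ x$ and $x\circ f$ are
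\begin{equation*}
\sum_{i,k}(h_ifg'_k)\circ(h'_kxg_i)\qquad\text{and}\qquad\sum_{i,k}(h'_kxg_i)\circ(h_ifg'_k).
\end{equation*}
These agree in the quotient for $\mathcal G$. We thus obtain an inverse to the natural map from the quotient for $\mathcal G$ to the quotient for all objects.
\end{proof}

The relations for two morphisms imply the relation for their composition. It is therefore enough to let $f$ run over a set of generating morphisms.

\section{The skein of the sphere}\label{sec:sphere}

In this section, we determine $\B$ over $\Lambda_j$. Section \ref{ssec:relations} derives the relations that hold over any ring, and Section \ref{ssec:generators} uses them to find generators. The structure theorem is proved in Section \ref{ssec:structure} and extended to several spheres in Section \ref{ssec:holes}.

\subsection{Sliding over the sphere}\label{ssec:relations}
For a word $w$, let $P_w$ be the identity of $w$ encircled by a meridian which links upward strands positively. Let $J_w$ be the endomorphism of $w\up$ given by the double braiding of the last strand with $w$. Thus $J_{\up^{p-1}}=L_p$. In $\B$ we have
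\begin{equation}\label{eq:slide}
P_w=\bigcirc\cdot\id_w,\qquad J_w=a^{-2}\,\id_{w\up}.
\end{equation}
Both follow by sliding the encircling curve across $S^2\setminus D$. For the open strand, the slide changes the blackboard framing by two full twists, independently of $w$. The sign can be read off from $w=\dn$, where $J_w$ multiplies the cup $\emptyset\to\dn\up$ by $a^{-2}$.

Let $\I_n$ be the ideal of $\B$ spanned by the morphisms that factor through a word of length less than $n$. In a braid on $n$ strands, smoothing a crossing between an upward and a downward strand gives an element of $\I_n$. Such crossings can therefore be switched modulo $\I_n$. On the word $\dn^q\up^p$ with $p+q=n$, this gives
\begin{equation}\label{eq:switch}
J_{\dn^q\up^{i-1}}\otimes\id_{\up^{p-i}}\equiv\id_{\dn^q}\otimes L_i\pmod{\I_n}.
\end{equation}
Combine the case $i=p$ with \eqref{eq:slide}, and also apply the half turn. We obtain
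\begin{equation}\label{eq:relative}
1\otimes L_p\equiv a^{-2}\quad(p\geq1),\qquad L_q^*\otimes1\equiv a^{-2}\quad(q\geq1)\pmod{\I_n}.
\end{equation}

\subsection{Generators}\label{ssec:generators}
From now until the end of Section \ref{sec:sums}, the ground ring is $\Lambda_j$ and $\pi=\pi_j$. The rectangle $\lambda_m$ has $k_m:=m+\max(0,-j)$ rows and $k_m+j$ columns, and $\lambda_0$ is empty. We abbreviate $X_m:=X_{\lambda_m}$ and $\eta_m:=\eta_{\lambda_m}$.

\begin{lem}\label{lem:generators}
Let $A=V_\alpha\otimes V_\beta^*$ and $n=|\alpha|+|\beta|$.
\begin{itemize}
\item[$\mathrm{(a)}$] If $\alpha$ or $\beta$ has a removable box of content $c$, then $\pi_c\,\id_A\in\I_n$.
\item[$\mathrm{(b)}$] Unless $\alpha=\beta=\lambda_m$ for some $m$, we have $\id_A\in\I_n$.
\end{itemize}
\end{lem}

\begin{proof}
Using the braiding, we replace $A$ by $V_\beta^*\otimes V_\alpha$. Represent $V_\alpha$ or $V_\beta$ by a tableau whose largest entry lies in the given box. Then \eqref{eq:relative} and (H1) give $(s^{2c}-a^{-2})\id_A\in\I_n$, which is (a).

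If some removable box has content $c\neq j$, then $\pi_c$ is a unit, and (b) follows from (a). Distinct removable boxes of a partition have distinct contents. So the only remaining case is $\alpha=\lambda_l$ and $\beta=\lambda_m$ with $l\neq m$. One of these is non-empty, so $\pi\,\id_A\in\I_n$.

Now we use the meridian. By \cite{mh02}, it acts on $V_\beta^*$ as the scalar $\bigcirc-a^{-1}z\sum_{\square\in\beta}s^{-2c(\square)}$. Switching one of its crossings with the last strand shows that $P_{w\up}=P_w\otimes1+azJ_w$ in $\T$. Apply this once for each upward strand, and then use \eqref{eq:switch}, (H1) and \eqref{eq:slide}. The result is
\begin{equation}\label{eq:meridian}
\Big(a\sum_{\square\in\alpha}s^{2c(\square)}-a^{-1}\sum_{\square\in\beta}s^{-2c(\square)}\Big)\id_A\in\I_n.
\end{equation}
We have $\sum_{\square\in\lambda_m}s^{\pm2c(\square)}=s^{\pm j}[k_m][k_m+j]$. Modulo $\pi$, the scalar in \eqref{eq:meridian} is therefore
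\begin{equation*}
as^j\big([k_l][k_l+j]-[k_m][k_m+j]\big)=as^j\,[l-m]\,[\,l+m+|j|\,].
\end{equation*}
This is a unit because $l\neq m$, and (b) follows.
\end{proof}

\subsection{The structure of $\B$}\label{ssec:structure}
The skew shape $\lambda_m\setminus\lambda_{m-1}$ has exactly one box of content $j$. By Lemma \ref{lem:cups}(a), there are a normalized cup $u_m:X_{m-1}\to X_m$ and a unit multiple $d_m:X_m\to X_{m-1}$ of a normalized cap such that
\begin{equation}\label{eq:ud}
u_m\eta_{m-1}=\eta_m,\qquad d_m\eta_m=\pi\,\eta_{m-1}.
\end{equation}

\begin{thm}\label{thm:sphere}
Over $\Lambda_j$, the category $\B$ has the following properties.
\begin{itemize}
\item[$\mathrm{(a)}$] The objects $X_0,X_1,X_2,\dots$ generate $\B$.
\item[$\mathrm{(b)}$] The module $\B(X_l,X_m)$ is free of rank one. It is generated by $u_m\cdots u_{l+1}$ if $m\geq l$, and by $d_{m+1}\cdots d_l$ if $m\leq l$. Moreover $u_md_m=\pi\,\id$ and $d_mu_m=\pi\,\id$.
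\item[$\mathrm{(c)}$] The functor $\V$ is faithful on $\B$.
\end{itemize}
\end{thm}

\begin{proof}
A word of length $n$ is isomorphic to a direct sum of objects $V_\alpha\otimes V_\beta^*$ with $|\alpha|+|\beta|=n$. So (a) follows from Lemma \ref{lem:generators}(b) by induction on $n$.

For $i\leq\min(l,m)$, put $f_i:=u_m\cdots u_{i+1}d_{i+1}\cdots d_l\in\B(X_l,X_m)$. We claim that
\begin{equation}\label{eq:span}
\I_n\cap\B(X_l,X_m)\ \text{ is spanned by the $f_i$ with }2|\lambda_i|<n.
\end{equation}
This is clear for $n=0$. Assume it for $n$, and consider an element of $\I_{n+1}$. Since $\T\to\B$ is full, Lemma \ref{lem:standard} expresses it through standard tangles with at most $n$ through strands, composed with the idempotents of $X_l$ and $X_m$. The terms with fewer than $n$ through strands lie in $\I_n$.

In each remaining term, decompose the word between the caps and the cups into summands $V_\alpha\otimes V_\beta^*$. By Lemma \ref{lem:generators}(b), the contribution of a summand lies in $\I_n$ unless it is $X_i$ with $2|\lambda_i|=n$. In that case $i\leq\min(l,m)$, and the contribution is a cap $X_l\to X_i$ followed by a cup $X_i\to X_m$. By Lemma \ref{lem:cups}(b), it is a multiple of $f_i$. This proves \eqref{eq:span}.

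Next we show that $u_md_m=\pi\,\id$, by induction on $m$. By Lemma \ref{lem:generators}(a) and \eqref{eq:span}, the endomorphism $\pi\,\id$ of $X_m$ is a linear combination of the $f_i$ with $i<m$. By the induction hypothesis, $f_i=\pi^{m-1-i}u_md_m$. Hence $\pi\,\id=b\,u_md_m$ for some $b\in\Lambda_j$. Applying both sides to $\eta_m$ gives $\pi=b\pi$, so $b=1$.

It follows that for any $l$ and $m$, all the $f_i$ are multiples of $f_{\min(l,m)}$. By \eqref{eq:span} for large $n$, this morphism generates $\B(X_l,X_m)$. It sends $\eta_l$ to a non-zero multiple of $\eta_m$, and $\Lambda_j$ is a domain. So $\B(X_l,X_m)$ is free of rank one and $\V$ is injective on it. In particular, \eqref{eq:ud} gives $d_mu_m=\pi\,\id$. This proves (b).

Finally, let $f:A\to A'$ satisfy $\V(f)=0$. By (a), write $\id_A=\sum g_ih_i$ and $\id_{A'}=\sum g'_kh'_k$, where each term factors through some $X_m$. Every $h'_kfg_i$ is a morphism between two such objects and is killed by $\V$, so it vanishes. Hence $f=\sum g'_k(h'_kfg_i)h_i=0$.
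\end{proof}

For a connected manifold $M$, remove a ball and regard the new sphere as incoming. The module $\Sk_m(M)$ of the introduction is the skein with the label $X_m$ on this sphere. We define
\begin{equation*}
\phi(x):=x\circ u_m,\qquad\psi(x):=x\circ d_m,
\end{equation*}
and use the same notation for every incoming sphere. By Theorem \ref{thm:sphere}(b), both $\phi\psi$ and $\psi\phi$ are multiplication by $\pi$.

\subsection{The $3$-sphere with several holes}\label{ssec:holes}
Let $\Sigma_n$ be $S^3$ with $n\geq1$ open balls removed, with all boundary spheres incoming. We \emph{fill} a hole labeled $X_m$ by gluing in a ball that contains $\eta_m$.

\begin{prop}\label{prop:holes}
Filling all holes gives an injective map
\begin{equation*}
\Sk(\Sigma_n;X_{l_1},\dots,X_{l_n})\longrightarrow\Sk(S^3;\Lambda_j)=\Lambda_j
\end{equation*}
with image $\pi^{\max(l_1,\dots,l_n)}\Lambda_j$. At each hole, $\phi$ corresponds to the inclusion of ideals and $\psi$ corresponds to multiplication by $\pi$.
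\end{prop}

\begin{proof}
The last assertion is immediate from \eqref{eq:ud}. For $n=1$, the module is $\B(X_{l_1},\emptyset)$. It is free on $d_1\cdots d_{l_1}$, and filling sends this generator to $\pi^{l_1}$.

For $n\geq2$, number the holes so that $l:=l_1\geq m:=l_2$. By induction, it suffices to show that filling the second hole gives an isomorphism
\begin{equation*}
\Theta:\Sk(\Sigma_n;X_l,X_m,\dots)\longrightarrow\Sk(\Sigma_{n-1};X_l,\dots).
\end{equation*}

Label the first sphere of $\Sigma_{n-1}$ by a tensor product $A\otimes A'$, and attach a $2$-handle along a circle that separates $A$ from $A'$. The result is $\Sigma_n$, and we obtain a map
\begin{equation*}
\rho:\Sk(\Sigma_{n-1};A\otimes A',\dots)\longrightarrow\Sk(\Sigma_n;A,A',\dots).
\end{equation*}
It is surjective, because a generic tangle misses the cocore of the handle. For a morphism $f$ of $\T$, the element $\rho(y\circ(1\otimes f))$ is obtained by letting $f$ act on $\rho(y)$ at the second sphere. Hence it depends only on the image of $f$ in $\B$. For $A=X_l$ and $A'=X_m$, the ball filling the second hole cancels the handle, so
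\begin{equation*}
\Theta(\rho(y))=y\circ(1\otimes\eta_m).
\end{equation*}

By the zigzag identity, $\id_A\otimes\eta_m$ has a left inverse in $\T$ when $A=V_{\lambda_m}^*$. The same then holds for every direct summand $A$ of an object $C\otimes V_{\lambda_m}^*$. Since $\lambda_m\subseteq\lambda_l$, the object $X_l$ is such a summand. Choose $\gamma:X_l\otimes X_m\to X_l$ with $\gamma(1\otimes\eta_m)=\id$, and put $\Phi(x):=\rho(x\circ\gamma)$. Then $\Theta\Phi=\id$.

The morphisms $1\otimes\eta_m$ and $\eta_m\otimes1$ from $X_m$ to $X_m\otimes X_m$ both send $\eta_m$ to $\eta_m\otimes\eta_m$. By Theorem \ref{thm:sphere}(c), they are equal in $\B$. Therefore
\begin{align*}
\Phi\Theta(\rho(y))&=\rho\big(y\circ(1\otimes\eta_m)\circ\gamma\big)\\
&=\rho\big(y\circ(\gamma\otimes1)\circ(1\otimes(1\otimes\eta_m))\big)\\
&=\rho\big(y\circ(\gamma\otimes1)\circ(1\otimes(\eta_m\otimes1))\big)=\rho(y).
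\end{align*}
As $\rho$ is surjective, $\Phi$ is inverse to $\Theta$.
\end{proof}

\section{Connected sums}\label{sec:sums}

In this section, we prove Theorem \ref{thm:sum} and record what it says modulo $\pi$.

\subsection{Gluing two incoming spheres}
An outgoing sphere labeled $A$ can be reparametrized as an incoming sphere labeled $A^*$, and then $f$ acts as $f^*$. We have $X_m^*\cong X_m$. The half turn is an anti-equivalence of $\B$, so $u_m^*$ generates $\B(X_m,X_{m-1})$ and is a unit multiple of $d_m$. After rescaling the isomorphisms $X_m^*\cong X_m$ one after another, we may assume that $u_m^*=d_m$. Then $d_m^*u_m^*=\pi\,\id$ forces $d_m^*=u_m$.

Let $M$ be obtained by identifying two incoming spheres of $N$. By Lemma \ref{lem:gluing} and Theorem \ref{thm:sphere}, the module $\Sk(M;\Lambda_j)$ is the quotient of $\bigoplus_m\Sk(N;X_m,X_m)$ by the following relations. If $x$ has the label $X_m$ on one of the two spheres and $X_{m-1}$ on the other, then
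\begin{equation}\label{eq:glue}
\phi(x)=\psi(x),
\end{equation}
where $\phi$ acts at the sphere labeled $X_m$ and $\psi$ acts at the other one.

\subsection{Proof of Theorem \ref{thm:sum}}
Cut $M$ along $n=r+g$ spheres into a central piece $\Sigma_{r+2g}$ and the manifolds $M_i$ with one ball removed. The first $r$ spheres split off the $M_i$, and the other $g$ have both sides on the central piece.

For $\bl=(l_1,\dots,l_n)\in\Z_{\geq0}^n$, label both sides of the $i$-th sphere by $X_{l_i}$. By Proposition \ref{prop:holes}, the skein of the central piece is free on $\pi^{\max\bl}$. Using this generator, we identify the skein of the cut manifold with
\begin{equation*}
G_\bl:=\Sk_{l_1}(M_1)\otimes\cdots\otimes\Sk_{l_r}(M_r).
\end{equation*}
For $i\leq r$, let $\phi_i$ and $\psi_i$ act on the $i$-th factor. For $i>r$, let $\psi_i$ be multiplication by $\pi$. Write $[x]_\bl$ for the element $x\in G_\bl$ of the direct sum $\bigoplus_\bl G_\bl$.

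Let $\bl'$ arise from $\bl$ by lowering $l_i$ by one. On the chosen generators of the central piece, $\phi$ and $\psi$ act as $1$ and $\pi$ if they leave the largest label unchanged. They act as $\pi$ and $1$ if they change it. We now list the relations \eqref{eq:glue} for the $i$-th sphere, with $x\in G_{\bl'}$ and $y\in G_\bl$.

If $\max\bl'=\max\bl$, we obtain
\begin{equation}\label{eq:same}
[x]_{\bl'}=[\psi_ix]_\bl.
\end{equation}
For $i\leq r$, there is also the relation $[\phi_iy]_{\bl'}=\pi[y]_\bl$, which is the case $x=\phi_iy$ of \eqref{eq:same}.

If $\max\bl'<\max\bl$, we obtain
\begin{equation}\label{eq:drop}
[\phi_iy]_{\bl'}=[y]_\bl\quad(i\leq r),\qquad\qquad\pi[x]_{\bl'}=\pi[x]_\bl\quad(i>r).
\end{equation}
For $i\leq r$, there is also the relation $\pi[x]_{\bl'}=[\psi_ix]_\bl$, which is the case $y=\psi_ix$ of \eqref{eq:drop}.

The maps $\psi_i$ commute with each other. So the relations \eqref{eq:same} reduce $\bigoplus_{\max\bl=m}G_\bl$ exactly to $G_{(m,\dots,m)}$, sending $[x]_\bl$ to $\prod_k\psi_k^{m-l_k}x$.

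In \eqref{eq:drop} we have $l_i=m$ and $l_k\leq m-1$ for $k\neq i$. Using \eqref{eq:same} on both sides, we can raise every $l_k$ with $k\neq i$ to $m-1$, so only these $\bl$ have to be considered. The relations \eqref{eq:drop} then read
\begin{equation*}
\phi_iy=\Big(\prod_{k\neq i}\psi_k\Big)y\quad(i\leq r),\qquad\qquad\pi x=\Big(\prod_{k=1}^n\psi_k\Big)x\quad(i>r).
\end{equation*}
The first is \eqref{eq:sum}. The second follows from the first with $i=1$ and $y=\psi_1x$. \qed

\medskip
For $r=1$ and $g\geq1$, the relation \eqref{eq:sum} reduces modulo $\pi$ to $\phi x=0$. Since the image of $\phi$ contains all multiples of $\pi$, we obtain the following.

\begin{cor}
For connected $M$ and every $g\geq1$,
\begin{equation*}
\Sk\big(M\#Y_g;\Lambda/(\pi_j)\big)\cong\bigoplus_{m\geq0}\Sk_m(M)\big/\phi\,\Sk_{m+1}(M).
\end{equation*}
In particular, this module does not depend on $g$.
\end{cor}

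\section{Connected sums of copies of $S^1\times S^2$}\label{sec:Yg}

In this section, we pass from the rings $\Lambda_j$ back to $\Lambda$ and prove Theorem \ref{thm:Yg}.

\subsection{From $\Lambda_j$ to $\Lambda$}
For $i\neq j$, the element $s^i\pi_i-s^j\pi_j=a(s^{2i}-s^{2j})$ is a unit of $\Lambda$. So a maximal ideal of $\Lambda$ contains at most one $\pi_j$, and $\Lambda_j/(\pi_j)=\Lambda/(\pi_j)$. This has two consequences. First, two elements or two submodules of a $\Lambda$-module are equal if they become equal over every $\Lambda_j$. Second, let $T$ be a module in which each element is killed by a product of the $\pi_i$. Then $T$ is the direct sum of its $\pi_j$-primary parts $T_j$, and $T_j=T\otimes\Lambda_j$.

\subsection{Torsion and the torsion-free quotient}
By Proposition \ref{prop:holes}, $\Sk_m(S^3)$ is free on an element $e_m$ with $e_0=1$ and $\phi e_m=\pi_je_{m-1}$. For $g\geq1$, Theorem \ref{thm:sum} with $r=1$ and $M_1=S^3$ gives
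\begin{equation}\label{eq:Yg}
\Sk(Y_g)\otimes\Lambda_j=\Big(\bigoplus_{m\geq0}\Lambda_je_m\Big)\Big/(\pi_j\tau_m:m\geq1),\qquad\tau_m:=\pi_j^{g-1}e_m-e_{m-1}.
\end{equation}
In particular, $\Sk(Y_g)\otimes\Lambda_\infty$ is free on the empty link. Let $T$ and $Q$ be the kernel and the image of the localization map $\Sk(Y_g)\to\Lambda_\infty$. Then $T$ is the torsion submodule.

Over $\Lambda_j$, the localization map sends $e_m$ to $\pi_j^{-(g-1)m}$. Its kernel on $\bigoplus_m\Lambda_je_m$ is free on the $\tau_m$, because $\tau_1,\dots,\tau_m,e_m$ is a basis of the span of $e_0,\dots,e_m$. Hence
\begin{equation*}
T_j=\bigoplus_{m\geq1}\Lambda/(\pi_j)\cdot\tau_m.
\end{equation*}
Matching the pair $(j,m)$ with the $m$-th box of content $j$, we get $T\cong\bigoplus_\square\Lambda/(\pi_{c(\square)})$. Also, $Q\otimes\Lambda_j$ equals $\Lambda_j$ for $g=1$ and $\Lambda_\infty$ for $g\geq2$. Therefore $Q=\Lambda$ for $g=1$, which proves (a), and $Q=\Lambda_\infty$ for $g\geq2$, which gives the sequence in (c).

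Suppose that this sequence has a section. The section sends $1\in\Lambda_\infty$ to an element $1+t$ with $t\in T$, and this element is divisible by every $\pi_j$. Choose $j$ such that the component of $t$ in $T_j$ is zero. Then $e_0$ is divisible by $\pi_j$ in \eqref{eq:Yg}. But modulo $\pi_j$, the module \eqref{eq:Yg} is free on the $e_m$ over the non-zero ring $\Lambda/(\pi_j)$. This contradiction proves (c).

\subsection{The orthogonality relation}
Apply Lemma \ref{lem:gluing} to $N=S^2\times[0,1]$. By Theorem \ref{thm:sphere}, the module $\Sk(Y_1)\otimes\Lambda_j$ is generated by the closures $w_m=W_{\lambda_m}\overline W_{\lambda_m}$ of the identities of the $X_m$. Its defining relations identify the closures of $u_md_m$ and $d_mu_m$, so they are $\pi_j(w_m-w_{m-1})=0$. Thus the differences $w_m-w_{m-1}$ form a basis of $T_j$ over $\Lambda/(\pi_j)$. If $\square$ is the $m$-th box of content $j$, we take $t_\square\in T_j$ to be this difference.

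It suffices to check (b) over each $\Lambda_j$. If $\lambda\neq\mu$, then $\V(V_\lambda\otimes V_\mu^*)=0$. By Theorem \ref{thm:sphere}(c), the identity of $V_\lambda\otimes V_\mu^*$ vanishes in $\B$, and so does its closure.

Now let $\lambda$ have exactly $m$ boxes of content $j$. Then $\lambda_m\subseteq\lambda$, and $\lambda\setminus\lambda_m$ has no box of content $j$. Take a normalized cup and a normalized cap between $X_m$ and $X_\lambda$. By Lemma \ref{lem:cups}(a) and Theorem \ref{thm:sphere}(c), both of their compositions are unit multiples of the identity in $\B$. Hence $X_\lambda\cong X_m$, and over $\Lambda_j$ we have
\begin{equation*}
W_\lambda\overline W_\lambda=w_m=1+\sum_{\square\in\lambda,\ c(\square)=j}t_\square.
\end{equation*}
The remaining $t_\square$ vanish over $\Lambda_j$. This completes the proof of Theorem \ref{thm:Yg}. \qed

\section{Arbitrary ground rings}\label{sec:rings}

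In this section, we prove Theorem \ref{thm:rings}. Let $R_0:=\Z[a^{\pm1},s^{\pm1},z^{-1}]\subseteq\Lambda$.

\subsection{Sufficiency}
By (H1), the identity $\prod_{|c|<p}(L_p-s^{2c})=0$ holds in $H_p$ over $\Lambda$. As $H_p$ is free over $R_0$, it holds over $R_0$, and hence over $R$.

Suppose that every $\pi_c$ is a unit of $R$, and consider the word $\dn^q\up^p$ of length $n\geq1$. If $p\geq1$, then \eqref{eq:relative} shows that $\prod_{|c|<p}(a^{-2}-s^{2c})\,\id\in\I_n$, so $\id\in\I_n$. If $p=0$, the same argument applies with $L_q^*$. By induction on $n$, the empty word generates $\B$. Since $\B(\emptyset,\emptyset)=R$, Lemma \ref{lem:gluing} shows that cutting along a sphere does not change the skein module. This gives both isomorphisms in Theorem \ref{thm:rings}, and for $M=S^3$ it shows that the empty link generates $\Sk(S^1\times S^2;R)$.

\subsection{Necessity}
Suppose that $\pi_j$ lies in a maximal ideal of $R$. Let $k$ be an algebraic closure of the residue field, so that $a=\pm s^{-j}$ in $k$. It is enough to show that the empty link does not span $\Sk(S^1\times S^2;k)$.

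Over $k$, let $K(A)\subseteq\V(A)$ consist of the vectors killed by all morphisms $A\to\emptyset$. This is a subfunctor of $\V$ on $\B$, and $K(\emptyset)=0$. We claim that $K(w)\neq0$ for $w=\up^n\dn^n$ with $n=|j|+1$.

Composition $\T(w,\emptyset)\times\T(\emptyset,w)\to R_0$ is a pairing between free $R_0$-modules of rank $n!$. Specialize it to $\Q(s)$ by $a\mapsto\pm s^{-j}$. Choose a partition $\lambda$ of $n$ with a box of content $j$. Then $\langle\lambda\rangle=0$, so $\eta_\lambda$ gives a non-zero vector in the kernel of the pairing. Hence the determinant of the pairing specializes to zero in $\Z[s^{\pm1},z^{-1}]\subseteq\Q(s)$. The map $R_0\to k$ factors through this ring, which proves the claim.

Let $F$ be a simple quotient of the subfunctor of $K$ generated by a non-zero vector of $K(w)$. All values of $F$ are finite-dimensional, $F(\emptyset)=0$, and $F(w)$ is a simple module over $\B(w,w)$. By Lemma \ref{lem:gluing}, the traces $f\mapsto\operatorname{tr}F(f)$ define a linear functional on $\Sk(S^1\times S^2;k)$. It vanishes on the empty link. It is non-zero, because $\B(w,w)$ maps onto $\operatorname{End}_kF(w)$ by Burnside's theorem. So the empty link does not span. \qed

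\end{document}
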